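\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\para}[1]{\par\medskip\refstepcounter{theorem}\noindent{\bf(\thetheorem)}\label{#1}\ }
\newcommand{\pref}[1]{{\rm(\ref{#1})}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\eps}{\varepsilon}

\title{Symbolic Powers of Ideals generated by some $2$-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I_G$ be the ideal generated by the $2$-minors of a generic $2\times n$ matrix which correspond to the edges of a graph $G$, over any field. We prove that the symbolic power $I_G^{(k)}$ equals $I_G^k$ for all $k$ if $G$ is an interval graph, and that it equals the integral closure of $I_G^k$ if $G$ has no asteroidal triple. The second class contains all weakly closed graphs, and for these the integral closure cannot be omitted. For every graph we prove that $I_G^{(2k)}$ is integral over $I_G^k$, and that the constant $2$ is best possible.
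\end{abstract}

\section{Introduction}

The symbolic powers of the ideal of {\it all} maximal minors of a generic matrix coincide with its ordinary powers, see Bruns and Vetter \cite{BV}. An ideal generated by {\it some} of these minors may have many components, and its symbolic powers are much less understood, even for matrices with two rows.

Let $K$ be a field and $S=K[X_i,Y_i\mid i\in[n]]$, where $[n]=\{1,\dots,n\}$. Write $[i,j]=X_iY_j-Y_iX_j$. The {\it binomial edge ideal} of a simple graph $G$ on $[n]$ is
$$I_G=([i,j]\mid \{i,j\}\text{ is an edge of }G).$$
It was introduced by Ohtani \cite{Oh1} and by Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHH}, who proved that it is radical and found its minimal primes. For every $k\ge1$ we have
$$I_G^k\subset\overline{I_G^k}\subset I_G^{(k)},$$
where the bar denotes integral closure. The basic problem is to decide how far apart these ideals are.

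Ohtani proved that they coincide for complete multipartite graphs \cite{Oh2}.

Ene and Herzog proved the same for closed graphs, that is, proper interval graphs, by passing to the initial ideal \cite{EH}. Jahani, Bayati and Rahmati treated caterpillars and net-free generalized caterpillars \cite{JBR}.

Ene, Rinaldo and Terai showed that, for a block graph whose ideal is Cohen--Macaulay, equality holds exactly when there is no induced net \cite{ERT}. Amalore Nambi and Selvaraja recently approached the problem through $d$-sequences \cite{NS}.

For an arbitrary graph, the theorem of Ein, Lazarsfeld and Smith \cite{ELS} and of Hochster and Huneke \cite{HoHu} gives $I_G^{(hk)}\subset I_G^k$. Here $h$ is the largest height of a minimal prime, which is at least $n-1$ if $G$ is connected.

We prove the following statements, for every field $K$ and every $k\ge 1$.
\begin{itemize}
\item[(A)] If $G$ is an interval graph, then $I_G^{(k)}=I_G^k$.
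\item[(B)] If $G$ has no asteroidal triple, then $I_G^{(k)}=\overline{I_G^k}$.
\item[(C)] For every $G$ we have $I_G^{(2k)}\subset\overline{I_G^k}$, and $2$ cannot be replaced by a smaller constant.
\end{itemize}
In (A) and (B) it is enough to impose the hypothesis on each block of $G$, with a pendant edge attached at each cut vertex. Statement (B) covers all weakly closed graphs in the sense of Matsuda \cite{Mat}, for instance all permutation graphs and all complements of bipartite graphs. By a theorem of LaClair and McCullough \cite{LM}, it also covers every graph for which $S/I_G$ is $F$-pure. In all these cases the symbolic Rees algebra is therefore finitely generated.

The proof of (A) uses no Gr\"obner basis. We work in one multidegree at a time, and alternately identify two columns of the matrix and divide by their minor. To deduce (B), we observe that every valuation of $S$ determines a chordal graph containing $G$, and apply a theorem of M\"ohring \cite{Mo}.

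Section~2 collects notation and the known results we need. Section~3 contains the proof of (A). In Section~4 we prove (B) and give a weakly closed graph with $I_G^{(3)}\ne I_G^3$. In Section~5 we prove (C) and remove the Cohen--Macaulay hypothesis from the theorem of Ene, Rinaldo and Terai.

\section{Preliminaries}

\para{graphs}
A graph is {\it chordal} if it has no induced cycle of length at least $4$. It is an {\it interval graph} if its vertices can be represented by closed real intervals so that adjacency means intersection. Three pairwise nonadjacent vertices form an {\it asteroidal triple} if any two of them are joined by a path containing no neighbor of the third. A graph without such a triple is {\it AT-free}.

A graph is {\it weakly closed} if it has a labeling in which, for $i<j<l$ with $\{i,l\}$ an edge, $j$ is adjacent to $i$ or to $l$. Such a graph is AT-free, since for $i<j<l$ every path from $i$ to $l$ contains a neighbor of $j$.

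A {\it minimal triangulation} of $G$ is a chordal graph on the same vertex set which contains $G$ and is minimal under inclusion with this property.

\begin{theorem}[M\"ohring \cite{Mo}]\label{moehring}
Every minimal triangulation of an AT-free graph is an interval graph.
\end{theorem}

\para{blocks}
By a {\it block} of $G$ we mean a maximal $2$-connected subgraph or a bridge. For a block $B$, let $B^+$ be obtained from $B$ by attaching a new pendant vertex to each cut vertex of $G$ lying in $B$. Choosing a neighbor outside $B$ for each of these cut vertices, we see that $B^+$ is isomorphic to an induced subgraph of $G$. So if $G$ is an interval graph (resp.\ AT-free), then so is every $B^+$.

\para{symbolic}
We assume throughout that $G$ has an edge. Since $I_G$ is radical, $I_G^{(k)}$ is the intersection of the ideals $P^{(k)}=P^kS_P\cap S$ over the minimal primes $P$ of $I_G$. It is integrally closed, and it is homogeneous for the $\mathbb N^n$-grading in which $X_i$ and $Y_i$ have degree $e_i$.

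For primes $P\subset Q$ of the regular ring $S$ we have $P^{(k)}\subset Q^{(k)}$, see \cite[(38.3)]{Nag}. Hence $I_G^{(k)}\subset Q^{(k)}$ for every prime $Q\supset I_G$. In particular, $I_G^{(k)}\subset I_H^{(k)}$ if $G$ is a subgraph of $H$.

\para{closure}
By a {\it valuation} we mean a discrete rank one valuation $\nu$ of the fraction field of $S$ which is nonnegative on $S$. For an ideal $I$, put $\nu(I)=\min_{f\in I}\nu(f)$. Then $f\in\overline{I^k}$ if and only if $\nu(f)\ge k\nu(I)$ for all valuations $\nu$, see \cite[\S6.8]{HS}. The Brian\c con--Skoda theorem gives $\overline{I^{k+2n}}\subset I^k$, see \cite[\S13.3]{HS}.

We also use the identity
\begin{equation}\label{key}\tag{$\ast$}
X_v[u,w]=X_u[v,w]+X_w[u,v]
\end{equation}
and its analogue with $Y$ in place of $X$.

\para{order}
Let $\pi$ be a partition of a finite set, and consider polynomials in variables $t_p$ indexed by this set. Let $\mathfrak a_\pi$ be the ideal generated by the differences $t_p-t_q$ with $p,q$ in the same class of $\pi$. Put
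$$\ord_\pi g=\sup\{r\mid g\in\mathfrak a_\pi^r\}.$$
Since $\mathfrak a_\pi$ is generated by linear forms, $\ord_\pi$ is additive on products. Refining $\pi$ does not increase $\ord_\pi g$.

\begin{lemma}\label{move.lem}
Let $\{q\}$ be a class of $\pi$, and let $\pi'$ be obtained by adding $q$ to another class. Then $\ord_{\pi'}g\le\ord_\pi g+\deg_{t_q}g$ for $g\ne0$.
\end{lemma}

\begin{proof}
Take $x$ in that other class and write $g=\sum_j(t_q-t_x)^jg_j$, where $j\le\deg_{t_q}g$ and $g_j$ does not involve $t_q$. Then $\ord_\pi g=\min_j\ord_\pi g_j$ and $\ord_{\pi'}g=\min_j(j+\ord_\pi g_j)$.
\end{proof}

\para{dehom}
Put $t_i=Y_i/X_i$. An element $f\in S$ of degree $d\in\mathbb N^n$ has the form $X^d\tilde f(t_1,\dots,t_n)$. The map $f\mapsto\tilde f$ identifies $S_d$ with the space of polynomials of degree at most $d_i$ in each $t_i$. Note that $[i,j]=X_iX_j(t_j-t_i)$. For $A\subset[n]$ we write $d(A)=\sum_{i\in A}d_i$.

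\begin{lemma}\label{order.lem}
Let $f\in I_G^{(k)}$ have degree $d$. Let $A\subset[n]$, and let $\pi$ be a partition of $[n]$ such that each edge of $G$ disjoint from $A$ lies in a class. Then $\ord_\pi\tilde f+d(A)\ge k$.
\end{lemma}

\begin{proof}
Choose a representative of each class, and let $i_0$ be that of the class of $i$. Put $a_i=1$ for $i\in A$ and $a_i=0$ otherwise. Define $\varphi:S\to K[t_1,\dots,t_n,\eps]$ by
$$\varphi(X_i)=\eps^{a_i},\qquad \varphi(Y_i)=\eps^{a_i}\bigl(t_{i_0}+\eps(t_i-t_{i_0})\bigr).$$
The prime $Q=\varphi^{-1}((\eps))$ contains $I_G$. So $f\in Q^{(k)}$, and $\eps^k$ divides $\varphi(f)$. The order of $\varphi(f)$ in $\eps$ is $d(A)+\ord_\pi\tilde f$.
\end{proof}

\section{Ordinary Powers}

\begin{theorem}\label{main.thm}
Suppose that $B^+$ is an interval graph for every block $B$ of $G$. Then $I_G^{(k)}=I_G^k$ for all $k\ge1$.
\end{theorem}

\begin{example}
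The hypothesis holds for all interval graphs by \pref{blocks}, and hence for all closed graphs. It also holds for all forests. More generally, it holds if every block is complete and contains at most two cut vertices.
\end{example}

The proof occupies the remainder of this section. We restate the equality in a single multidegree, in a form which survives the identification of two columns.

\para{system}
A {\it system} $\Gamma$ consists of a finite set of {\it points} and a finite simple graph whose vertices are called {\it slots}. Each slot sits at a point, and no edge joins two slots at the same point. Let $d_p$ be the number of slots at $p$. Let $V(\Gamma)$ be the space of polynomials over $K$ in the variables $t_p$ which have degree at most $d_p$ in each $t_p$.

We use two operations. If $L$ is a set of slots, $\Gamma\setminus L$ is obtained by deleting these slots and keeping all points. If $p\neq q$ are points, $\Gamma/pq$ is obtained by identifying $p$ with $q$ and deleting the edges between them.

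\para{spaces}
For a matching $M$ of $\Gamma$, let $\Delta_M$ be the product of the differences $t_p-t_q$ over the edges of $M$, where $p,q$ are the points at which the two ends sit. The sign will not matter. Write $\Gamma\setminus M$ for the system in which the slots covered by $M$ are deleted. For $k\ge0$ put
$$U_k(\Gamma)=\sum_{|M|=k}\Delta_M\cdot V(\Gamma\setminus M).$$

A {\it cut} of $\Gamma$ is a pair $(\pi,T)$, where $\pi$ is a partition of the points and $T$ is a set of slots, such that the two ends of each edge disjoint from $T$ sit in the same class. Put
$$W_k(\Gamma)=\{f\in V(\Gamma)\mid \ord_\pi f+|T|\ge k\text{ for all cuts }(\pi,T)\}.$$
At most $|T|$ edges of a matching meet $T$, so $U_k(\Gamma)\subset W_k(\Gamma)$. We call $\Gamma$ {\it exact} if equality holds for all $k$.

A system without edges is exact. Indeed, the partition into singletons and $T=\emptyset$ form a cut, so $W_k(\Gamma)=0$ for $k\ge1$.

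\para{reduce}
For $d\in\mathbb N^n$, let $\Gamma(G,d)$ be the system with point set $[n]$ and $d_i$ slots at $i$, in which two slots are adjacent if their points are adjacent in $G$. {\it It suffices to prove that every $\Gamma(G,d)$ is exact.}

To see this, let $f\in I_G^{(k)}$ have degree $d$, and let $(\pi,T)$ be a cut. Let $A$ be the set of points which have no slot outside $T$. Then $d(A)\le|T|$, and each edge of $G$ disjoint from $A$ lies in a class. By Lemma~\ref{order.lem}, $\tilde f\in W_k(\Gamma(G,d))$. If the system is exact, then $\tilde f\in U_k(\Gamma(G,d))$, and multiplying by $X^d$ gives $f\in I_G^k$.

\medskip
The next lemma is the inductive step. Call two slots {\it linked} if they are adjacent or sit at the same point. A slot is {\it isolated} if it has no neighbor.

\begin{lemma}\label{step.lem}
Let $s$ and $s'$ be adjacent slots of $\Gamma$, sitting at $p$ and $q$ respectively. Assume the following.
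\begin{itemize}
\item[\rm(a)] Every non-isolated slot at $q$ has the same neighbors as $s'$.
\item[\rm(b)] Every non-isolated slot at $p$ is adjacent to all neighbors of $s$.
\item[\rm(c)] One of the following holds.
\begin{itemize}
\item[\rm(c1)] All neighbors of $s$ sit at $q$.
\item[\rm(c2)] No slot at $q$ is isolated. Moreover, if $w$ is a neighbor of $s$ not at $q$, and $w_1,w_2$ are neighbors of $s'$ not at $p$, then $w_1$ is linked to $w_2$, or both are linked to $w$.
\end{itemize}
\end{itemize}
If $\Gamma/pq$ and $\Gamma'=\Gamma\setminus\{s,s'\}$ are exact, then so is $\Gamma$.
\end{lemma}

\begin{proof}
Let $k\ge1$ and $f\in W_k(\Gamma)$. Consider the substitution $t_q=t_p$. A cut of $\Gamma/pq$ gives a cut of $\Gamma$ with $p,q$ in one class, so the image of $f$ lies in $W_k(\Gamma/pq)=U_k(\Gamma/pq)$.

A matching $M$ of $\Gamma/pq$ is also a matching of $\Gamma$, and the substitution maps $V(\Gamma\setminus M)$ onto $V((\Gamma/pq)\setminus M)$. So some element of $U_k(\Gamma)$ has the same image as $f$. This element lies in $W_k(\Gamma)$. Subtracting it, we may assume that
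$$f=(t_p-t_q)g,\qquad 0\ne g\in V(\Gamma').$$
It is now enough to prove that $g\in W_{k-1}(\Gamma')$. For then $g\in U_{k-1}(\Gamma')$, and adding the edge $\{s,s'\}$ to each matching shows that $f\in U_k(\Gamma)$.

Let $(\pi,T)$ be a cut of $\Gamma'$. We have to prove that
\begin{equation}\label{goal}\tag{$\dagger$}
\ord_\pi g+|T|\ge k-1.
\end{equation}
Since $f\in W_k(\Gamma)$, this holds in each of the following situations.
\begin{itemize}
\item[(i)] The pair $(\pi,T)$ is a cut of $\Gamma$.
\item[(ii)] The points $p,q$ lie in different classes, and $(\pi,T\cup\{s\})$ or $(\pi,T\cup\{s'\})$ is a cut of $\Gamma$.
\end{itemize}

Say that $p$ is {\it covered} if $T$ contains all slots at $p$ other than $s$ which are non-isolated in $\Gamma$. Define this for $q$ in the same way, with $s'$ in place of $s$. Splitting off a covered point as a singleton class leaves a cut of $\Gamma'$ and does not increase $\ord_\pi g$. So we may assume that covered points are singleton classes.

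If $p$ is not covered, then by (b) every neighbor of $s$ outside $T\cup\{s'\}$ sits in the class of $p$. If $q$ is not covered, then by (a) every neighbor of $s'$ outside $T\cup\{s\}$ sits in the class of $q$. Thus, if neither point is covered, (i) holds when $p,q$ lie in one class, and (ii) holds otherwise. If exactly one point is covered, (ii) holds: we add to $T$ the one of $s,s'$ which sits at the covered point.

Suppose finally that both points are covered. If $s$ has no neighbor outside $T\cup\{s'\}$, or $s'$ has no neighbor outside $T\cup\{s\}$, then (ii) holds. Otherwise, take a neighbor $w\notin T\cup\{s'\}$ of $s$. It does not sit at $q$, so (c2) holds. The neighbors of $s'$ outside $T\cup\{s\}$ do not sit at $p$. Linked slots of $\Gamma'$ outside $T$ sit in the same class, so by (c2) all these neighbors sit in a single class $C$. This class is neither $\{p\}$ nor $\{q\}$.

Let $\pi'$ be obtained from $\pi$ by adding $q$ to $C$. Let $T'$ be obtained from $T\cup\{s\}$ by removing the slots at $q$. By (a), $(\pi',T')$ is a cut of $\Gamma$. No slot at $q$ is isolated, so $T$ contains exactly $d_q-1$ slots at $q$. Also $p$ and $q$ lie in different classes of $\pi'$, and $\deg_{t_q}g\le d_q-1$. By Lemma~\ref{move.lem},
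$$k\le\ord_{\pi'}f+|T'|=\ord_{\pi'}g+|T|+1-(d_q-1)\le\ord_\pi g+|T|+1.$$
This proves \eqref{goal}.
\end{proof}

\para{labels}
Let $G$ be as in Theorem~\ref{main.thm}, and let $Z$ be its set of cut vertices. Number the blocks $B_1,\dots,B_m$ so that each $B_i$ meets $B_{i+1}\cup\dots\cup B_m$ in at most one vertex. Put $G_i=B_i\cup\dots\cup B_m$, and let $G_{m+1}$ be empty.

A {\it $G_i$-system} is a system in which each slot has a {\it label}, either a vertex of $G_i$ or the symbol $\circ$, subject to two rules. Slots labeled by the same vertex sit at the same point. Two slots are adjacent if and only if they sit at different points and their labels are adjacent vertices of $G_i$. In particular, slots labeled $\circ$ are isolated.

A point is {\it plain} if at most one vertex occurs as a label at it, and if this vertex belongs to $Z$ whenever $\circ$ also occurs there. A $G_i$-system is {\it plain} if all its points are. The system $\Gamma(G,d)$ is a plain $G_1$-system, the slots of isolated vertices of $G$ being labeled $\circ$.

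We prove by descending induction on $i$ that {\it every plain $G_i$-system is exact}. For $i=m+1$ there are no edges. From now on we fix $i\le m$, assume the claim for $i+1$, and put $B=B_i$.

\para{model}
Represent $B^+$ by intervals $[l_v,r_v]$. Let $z\in Z\cap B$. The graph $B\setminus z$ is connected, so the interval of the pendant vertex at $z$ lies to the left or to the right of all intervals of $B\setminus z$. In the first case $l_z<l_v$ for all $v\in B\setminus z$, and in the second case $r_z>r_v$ for all such $v$. Each case occurs for at most one $z$.

Thus $Z\cap B$ consists of at most a left vertex $a$ and a right vertex $c$, either of which may be missing. Reflecting the line if necessary, we may assume that $B\cap G_{i+1}\subset\{c\}$. We now discard the pendant vertices and put $l_a=-\infty$ and $r_c=+\infty$. This creates no new intersection. All other endpoints remain finite.

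\para{front}
A point $p$ of a $G_i$-system is a {\it front} if the following hold.
\begin{itemize}
\item[(F1)] All labels at $p$ belong to $B\cup\{\circ\}$, and all other points are plain.
\item[(F2)] The label $a$ occurs at no point other than $p$.
\item[(F3)] If $v\in B$ occurs at $p$ and $x\in B$ occurs at another point, then $l_v\le r_x$.
\end{itemize}
We show that every $G_i$-system $\Gamma$ which is plain or has a front is exact. We use a second induction, on the number of points plus the number of slots not labeled $\circ$.

We may assume that $\Gamma$ has a front at which a label from $B\setminus c$ occurs. Indeed, if this is not so, then $\Gamma$ is plain. If some label from $B\setminus c$ occurred in $\Gamma$, the point of such a label $v$ with least $l_v$ would be a front. So no such label occurs, and $\Gamma$ is a plain $G_{i+1}$-system, after replacing $c$ by $\circ$ if $c\notin G_{i+1}$. Hence it is exact.

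\para{choice}
Let $p$ be such a front. Among the slots at $p$ with a label in $B\setminus c$, choose one, $s$, whose label $v$ has least $r_v$. By (F3), the neighbors of $s$ are the slots not at $p$ whose label $x$ lies in $B$ and satisfies $l_x\le r_v$.

If $s$ is isolated, we change its label to $\circ$. The system is unchanged, $p$ is still a front, and the second induction applies.

Otherwise, choose a neighbor $s'$ of $s$ whose label $u$ has least $r_u$. Let $q$ be its point. This is the greedy choice familiar from algorithms for Hamilton cycles in interval graphs, see Keil \cite{Keil}. Let $x\in B$ be any label occurring outside $p$. Either $l_x\le r_v$, and then $r_x\ge r_u$; or $l_x>r_v$, and then $r_x>r_v$. Since $l_u\le\min(r_u,r_v)$, we obtain
\begin{equation}\label{right}\tag{$\ddagger$}
r_x\ge\min(r_u,r_v)\ge l_u .
\end{equation}

\para{verify}
We check the hypotheses of Lemma~\ref{step.lem}. Condition (a) holds because $q$ is plain. Condition (b) follows from (F3), because every label $v'\in B$ at $p$ satisfies $r_{v'}\ge r_v$.

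If $u=c$, then $r_u=+\infty$, so all neighbors of $s$ have label $c$. This is (c1).

Suppose that $u\ne c$. By (F2), $u\ne a$. So $u\notin Z$, and all slots at $q$ have label $u$. None of them is isolated. Take $w,w_1,w_2$ as in (c2). Their labels lie in $B$, and two slots whose intervals meet are linked. The intervals of $w_1$ and $w_2$ have left endpoints at most $r_u$.
\begin{itemize}
\item If $r_u\le r_v$, then by \eqref{right} both intervals contain $r_u$. So $w_1$ is linked to $w_2$.
\item If $r_v<r_u$, then by \eqref{right} both intervals meet $[r_v,r_u]$. The interval of $w$ contains $[r_v,r_u]$ by the choice of $s'$. So $w_1$ and $w_2$ are linked to $w$.
\end{itemize}
This is (c2).

Finally, $p$ is a front of $\Gamma\setminus\{s,s'\}$. By \eqref{right}, the identified point is a front of $\Gamma/pq$. Both systems are exact by the second induction, so $\Gamma$ is exact by Lemma~\ref{step.lem}. This completes both inductions and, by \pref{reduce}, the proof of Theorem~\ref{main.thm}. \qed

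\section{Integral Closures}

\begin{theorem}\label{closure.thm}
Suppose that $B^+$ is AT-free for every block $B$ of $G$; this holds in particular if $G$ is AT-free. Then $I_G^{(k)}=\overline{I_G^k}$ for all $k\ge1$.
\end{theorem}

The link with Section~3 is the following lemma. It reflects the known relation between trees and valuations of $2$-minors, see Speyer and Sturmfels \cite{SS}.

\begin{lemma}\label{chordal.lem}
Let $\nu$ be a valuation and $\lambda$ a real number. The graph on $[n]$ whose edges are the pairs $\{i,j\}$ with $\nu([i,j])\ge\lambda$ is chordal.
\end{lemma}

\begin{proof}
On a cycle of length at least $4$, choose a vertex $v$ with least $\nu(X_v)$. Let $u,w$ be its two neighbors on the cycle. By \eqref{key},
$$\nu(X_v)+\nu([u,w])\ge\min(\nu(X_u),\nu(X_w))+\lambda\ge\nu(X_v)+\lambda.$$
So $\{u,w\}$ is a chord.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closure.thm}]
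Let $\nu$ be a valuation and $\lambda=\nu(I_G)$. By \pref{closure}, it is enough to show that $\nu(I_G^{(k)})\ge k\lambda$.

Let $G_\nu$ be the chordal graph of Lemma~\ref{chordal.lem}. It contains $G$. For each block $B$ of $G$, the subgraph of $G_\nu$ induced on the vertices of $B$ is chordal, so it contains a minimal triangulation $B'$ of $B$. Let $H$ be obtained from $G$ by replacing each $B$ with $B'$. Then $G\subset H\subset G_\nu$, the blocks of $H$ are the graphs $B'$, and $H$ has the same cut vertices as $G$.

Pendant vertices lie on no cycle, so $(B')^+$ is a minimal triangulation of $B^+$. By Theorem~\ref{moehring} it is an interval graph. Hence Theorem~\ref{main.thm} applies to $H$, and \pref{symbolic} gives
$$I_G^{(k)}\subset I_H^{(k)}=I_H^k .$$
Since $H\subset G_\nu$, we have $\nu(I_H^k)\ge k\lambda$.
\end{proof}

\begin{corollary}\label{rees.cor}
Suppose that $G$ is AT-free. This is the case if $G$ is weakly closed, or if $K$ has positive characteristic and $S/I_G$ is $F$-pure. Then the symbolic Rees algebra $\bigoplus_{k\ge0}I_G^{(k)}$ is the normalization of the Rees algebra of $I_G$. In particular it is a finitely generated $K$-algebra. Moreover, $I_G^{(k+2n)}\subset I_G^k$ for all $k$.
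\end{corollary}

\begin{proof}
LaClair and McCullough proved that $S/I_G$ is not $F$-pure if $G$ has an asteroidal triple \cite{LM}. The normalization of the Rees algebra is $\bigoplus_k\overline{I_G^k}$, and the normalization of an affine domain is finite. The last assertion follows from \pref{closure}.
\end{proof}

\begin{example}\label{prism.ex}
The integral closure in Theorem~\ref{closure.thm} cannot be omitted, even for weakly closed graphs. Let $G$ be the prism, which consists of the triangles $\{1,2,3\}$, $\{4,5,6\}$ and the edges $\{1,4\}$, $\{2,5\}$, $\{3,6\}$. This labeling is weakly closed. Consider the products
\begin{gather*}
[1,2][3,4][5,6],\qquad [1,2][3,6][4,5],\qquad [1,4][2,3][5,6],\\
[1,6][2,3][4,5],\qquad [1,6][2,5][3,4].
\end{gather*}
They have distinct lexicographic initial terms, so they are linearly independent.

Let $P\supset I_G$ be a prime and $A=\{i\mid X_i,Y_i\in P\}$. If $|A|\ge3$, the five products lie in $P^3$, since they are linear in each column. If $|A|\le2$, then $G\setminus A$ is connected, so $P$ contains all $2$-minors by \eqref{key}. Again the products lie in $P^3$. Hence they lie in $I_G^{(3)}$.

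On the other hand, the part of $I_G^3$ of degree $(1,\dots,1)$ is spanned by the products given by perfect matchings of $G$, and there are only four of these. So $I_G^3\ne\overline{I_G^3}=I_G^{(3)}$ over every field.
\end{example}

\section{Arbitrary Graphs}

\begin{theorem}\label{all.thm}
For every graph $G$ and every $k\ge1$ we have
$$I_G^{(2k)}\subset\overline{I_G^k}\qquad\text{and}\qquad I_G^{(2k+4n)}\subset I_G^k .$$
\end{theorem}

The proof averages Lemma~\ref{order.lem} over a threshold. This is in the spirit of the rounding of fractional multiway cuts, see Garg, Vazirani and Yannakakis \cite{GVY}.

\begin{proof}
The second inclusion follows from the first and \pref{closure}. For the first we may assume that $K$ is infinite. Indeed, a field extension maps $I_G^{(2k)}$ into the corresponding symbolic power by \pref{symbolic}, and integral closure contracts from a faithfully flat extension.

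Let $\nu$ be a valuation and $\lambda=\nu(I_G)$. For each $i$ there is at most one $\theta\in K$ with $\nu(X_i+\theta Y_i)>\nu(Y_i)$. Replacing all $X_i$ by $X_i+\theta Y_i$ changes neither the minors nor the grading. So we may assume that $\nu(t_i)\ge0$ for all $i$. Put $w_i=\nu(X_i)$ and $h_{ij}=\nu(t_i-t_j)$. These numbers are nonnegative, and
$$w_i+w_j+h_{ij}\ge\lambda\qquad\text{for every edge $\{i,j\}$ of $G$.}$$

For $0\le r\le\lambda$, the condition ``$i=j$ or $h_{ij}>r$'' is an equivalence relation on $[n]$. Let $\pi_r$ be the corresponding partition, and put
$$A_r=\{i\mid 2w_i\ge\lambda-r\}.$$
An edge $\{i,j\}$ of $G$ disjoint from $A_r$ has $h_{ij}>r$, so it lies in a class of $\pi_r$.

The partitions $\pi_r$ form a chain. Hence there is a tree $\Theta$ with vertex set $[n]$, not necessarily contained in $G$, in which every class of every $\pi_r$ is connected. For an edge $e=\{i,j\}$ of $\Theta$ with $i<j$, put $z_e=t_i-t_j$ and $h_e=h_{ij}$. Then $t_1$ and the $z_e$ form a linear coordinate system, and $\mathfrak a_{\pi_r}=(z_e\mid h_e>r)$.

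Let $f\in I_G^{(2k)}$ have degree $d$, and let $t_1^\beta\prod_ez_e^{\alpha_e}$ be a monomial occurring in $\tilde f$ in these coordinates. By Lemma~\ref{order.lem},
$$\sum_{h_e>r}\alpha_e+d(A_r)\ge 2k\qquad(0\le r\le\lambda).$$
Integrating with respect to $r$, we get
$$\sum_e\alpha_eh_e+2\sum_id_iw_i\ge2k\lambda .$$
Therefore $\nu\bigl(X^dt_1^\beta\prod_ez_e^{\alpha_e}\bigr)\ge\sum_id_iw_i+\sum_e\alpha_eh_e\ge k\lambda$. This holds for every monomial of $\tilde f$, so $\nu(f)\ge k\lambda$.
\end{proof}

\begin{example}\label{whisker.ex}
Let $m\ge3$. Suppose that $G$ has an induced subgraph consisting of a complete graph on $1,\dots,m$ and pendant edges $\{i,i'\}$ for $1\le i\le m$. For $m=3$ this subgraph is called the {\it net}. Put
$$f=X_1\cdots X_m\prod_{1\le i<j\le m}[i',j']^{m-1}.$$
Let $P\supset I_G$ be a prime. If $P$ contains at least $m-1$ of $X_1,\dots,X_m$, then $f\in P^{m-1}$. Otherwise $X_i,X_j\notin P$ for some $i<j\le m$. Applying \eqref{key} twice along the path $i',i,j,j'$ gives $[i',j']\in P$, and again $f\in P^{m-1}$. So $f\in I_G^{(m-1)}$.

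Define $\varphi:S\to K[t_1,\dots,t_m,\eps]$ by
$$X_i\mapsto\eps,\quad Y_i\mapsto\eps t_i,\quad X_{i'}\mapsto1,\quad Y_{i'}\mapsto t_i+\eps\qquad(1\le i\le m),$$
sending all other variables to $0$. Then $\varphi(I_G)\subset(\eps^2)$, so $\varphi(\overline{I_G^k})\subset(\eps^{2k})$. But $\varphi(f)$ has order exactly $m$ in $\eps$.

Taking $m=2k-1$, we obtain for each $k\ge2$ a graph with $I_G^{(2k-2)}\not\subset\overline{I_G^k}$. Hence the constant $2$ in Theorem~\ref{all.thm} is best possible.
\end{example}

A {\it block graph} is a graph whose blocks are complete.

\begin{corollary}\label{block.cor}
For a block graph $G$, the following are equivalent.
\begin{itemize}
\item[\rm(1)] $I_G^{(k)}=I_G^k$ for all $k\ge1$.
\item[\rm(2)] $I_G^{(k)}=\overline{I_G^k}$ for some $k\ge2$.
\item[\rm(3)] $G$ has no induced net.
\end{itemize}
\end{corollary}

\begin{proof}
(1)$\Rightarrow$(2) is clear.

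(2)$\Rightarrow$(3). Suppose that $G$ has an induced net, and take $f$ and $\varphi$ as in Example~\ref{whisker.ex} with $m=3$. For $k\ge2$, the element $f\cdot[1,2]^{k-2}$ lies in $I_G^{(k)}$. Its image has order $2k-1$ in $\eps$, so it does not lie in $\overline{I_G^k}$.

(3)$\Rightarrow$(1). By \pref{blocks}, each block $B$ contains at most two cut vertices. A complete graph with pendant edges at no more than two vertices is an interval graph, so Theorem~\ref{main.thm} applies.
\end{proof}

\begin{remark}
Two questions are not settled here. We do not know whether an induced prism is the only obstruction to $I_G^{(k)}=I_G^k$ among AT-free graphs. We also do not know whether $I_G^{(2k)}\subset I_G^k$ holds for all graphs, without the integral closure.
\end{remark}

\end{document}
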